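\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{question}{Question}

\title{Counting elliptic curves maximal over extensions of finite base fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the isogeny classes of ordinary elliptic curves over $\F_q$ with $q\leq x$ that attain the Hasse upper bound over a proper extension. The expected number is $\frac{8}{3\sqrt3}x^{3/4}/\log x$, and we prove that for large $x$ the true number is between $0.998$ and $1.03$ times this, up to a factor $1+o(1)$. The problem is to count primes $p$ with $\sqrt p$ in an interval of length about $p^{-1/4}$ modulo one. This is just outside the range reached by Balog and Harman, and by Kaufman on the Riemann hypothesis. We treat every interval of length at least $p^{-1/4-\eta}$, for an absolute $\eta>0$, using new estimates for sums of $e(h\sqrt{mn})$.
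\end{abstract}

\section{Introduction}

For an elliptic curve $E$ over $\F_q$ write $a_n=q^n+1-|E(\F_{q^n})|$. Hasse's theorem gives
\[
-a_n\leq\left\lfloor 2\sqrt q^{\,n}\right\rfloor ,
\]
and $E$ is called \emph{maximal} over $\F_{q^n}$ when equality holds. This depends only on $q$, $a_1$ and $n$. The supersingular case is settled in \cite[Theorem~1]{anema}. This paper is about:

\begin{question}
How many isogeny classes of ordinary elliptic curves over $\F_q$ with $q\leq x$ are maximal over a proper extension of $\F_q$?
\end{question}

Continuing work of Doetjes and Soomro, Anema \cite{anema} shows that for such a class $q$ is not a square, the degree $n$ is odd and absolutely bounded, and $n\geq13$ occurs only finitely often. He also shows that $n=3$ occurs for infinitely many primes $q$. His primes come from Harman and Lewis \cite{hl} and have the form $a^2+c^2$ with $c<q^{0.119}$, so at most $O(x^{0.619})$ of them lie below $x$.

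Let $T(x)$ be the number of triples $(q,a_1,n)$ with $q\leq x$ and $n>1$ such that an ordinary elliptic curve over $\F_q$ with trace $a_1$ is maximal over $\F_{q^n}$. Our answer to the question is:

\begin{theorem}
\label{thm:curves}
Let $T_0(x)=\frac{8}{3\sqrt3}\,x^{3/4}/\log x$.
\begin{enumerate}
\item We have
\[
0.998\leq\liminf_{x\to\infty}\frac{T(x)}{T_0(x)}\leq\limsup_{x\to\infty}\frac{T(x)}{T_0(x)}\leq1.03 .
\]
\item All but $O(\sqrt x)$ of the triples have $q$ prime and $n=3$. Only finitely many triples have $n\geq9$.
\end{enumerate}
\end{theorem}

The second part is a short consequence of \cite{anema} and Roth's theorem. The first part rests on:

\begin{theorem}
\label{thm:primes}
There is an absolute $\eta>0$ with the following property. Let $c>1$ and let $x$ be sufficiently large in terms of $c$. If $\theta$ is real and $x^{-1/4-\eta}\leq\delta\leq1$, then
\[
0.998\leq\frac{\#\{p\text{ prime}:x<p\leq cx,\ \{\sqrt p-\theta\}<\delta\}}{\delta\,(\pi(cx)-\pi(x))}\leq1.03 .
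\]
\end{theorem}

Kaufman \cite{kaufman} reached intervals of length $x^{-1/4+\eps}$ on the Riemann hypothesis. Balog \cite{balog} and Harman \cite{harman83} obtained the asymptotic formula in that range unconditionally. Theorem~\ref{thm:curves} needs $\delta\asymp x^{-1/4}$, where these results say nothing. Harman and Lewis \cite{hl} found infinitely many primes with $\{\sqrt p\}<p^{-0.262}$, but only for $\theta=0$ and within a much thinner set of primes. Recently Grimmelt, Merikoski, Pandey and Pascadi \cite{gmpp} obtained lower bounds of the correct order for primes $a^2+b\leq x$ with $b$ in any dense subset of $[1,x^{2/5}]$. Our problem has $|b|\ll x^{1/4}$.

The classical bound for the bilinear sums in this problem is exactly trivial at $\delta=x^{-1/4}$. If it were sharp, a certain exponential sum $g(u)$ would concentrate where $u^2$ is near an integer. In Section~\ref{sec:bilinear} we exclude this when one variable lies between $x^{1/4}$ and $x^{3/8}$. In Section~\ref{sec:linear} we treat a longer variable with smooth coefficients. In Section~\ref{sec:sieve} we combine the two estimates by Linnik's identity and Harman's sieve \cite{harman07}; locating the loss on an explicit set of almost primes is in the spirit of Ford and Maynard \cite{fm}. Theorem~\ref{thm:curves} is deduced in Section~\ref{sec:curves}.

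We do not prove the asymptotic formula $T(x)\sim T_0(x)$. The only obstruction left is a set of products of five primes, see Proposition~\ref{prop:five}. Anema's expectations that $n=5$ occurs infinitely often and $n=7$ finitely often also remain open.

In this paper $\kappa>0$ is a small constant, $\eta>0$ is sufficiently small in terms of $\kappa$, and
\[
H=x^{1/4+2\eta}.
\]
We write $e(y)=e^{2\pi iy}$, $\|y\|$ for the distance to $\Z$, and $m\sim M$ for $M<m\leq2M$. The number $\eps>0$ is arbitrarily small and may change from line to line. A quantity is \emph{negligible} if it is $O(x^{-C})$ for every $C$. The letter $W$ denotes a fixed smooth non-negative function with compact support in $(0,\infty)$ that is at least $1$ on the relevant range. Constants implied by $O(\cdot)$ in exponents are absolute.

\section{Standard estimates}

Let $y_i$ be finitely many real numbers, $R\geq1$, and $\cN$ the number of pairs $i,j$ with $\|y_i-y_j\|\leq1/R$. Fej\'er's kernel gives, for $|c_i|\leq1$ and $w_i\geq1$,
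\begin{equation}
\label{eq:fejer}
\sum_{|r|\leq R}\Big|\sum_ic_ie(ry_i)\Big|^2\ll R\,\cN\ll\sum_{|r|\leq R}\Big|\sum_iw_ie(ry_i)\Big|^2 .
\end{equation}
On the right we may add further points with non-negative weights. The left inequality has the usual analogues for integrals and in two variables. We twice decrease $R$ before applying the right inequality, a device familiar from spacing problems such as \cite{watt}.

\begin{lemma}[{\cite[Lemma~1]{fi}}]
\label{lem:fi}
The number of positive integers $a_1,a_2\asymp A$ and $n_1,n_2\asymp N$ with $|a_2/a_1-\sqrt{n_2/n_1}|\leq\Delta$ is $\ll AN\log(2+AN)+\Delta A^2N^2$.
\end{lemma}

\begin{lemma}
\label{lem:gauss}
Let $U$ be smooth with compact support and $\Lambda\gg1$. Then
\[
\int U(s)\,e\big(-\Lambda(s-s_0)^2\big)\,ds=\Lambda^{-1/2}\Phi(s_0,\Lambda),
\]
where $\partial_{s_0}^i(\Lambda\partial_\Lambda)^j\Phi\ll(1+|s_0|)^{-C}$ for all $i,j,C$.
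\end{lemma}
\begin{proof}
Fourier inversion gives $\Phi=2^{-1/2}e(-\frac18)\int\hat U(t)e(ts_0+t^2/4\Lambda)\,dt$. Now integrate by parts.
\end{proof}

\begin{lemma}
\label{lem:weyl}
Let $f$ be a real quadratic polynomial with leading coefficient $\alpha$, where $|\alpha-u/d|\leq d^{-2}$ and $\gcd(u,d)=1$. For $X,K\geq1$ the number of integers $t\ll X$ with $\|f(t)\|\ll1/K$ is
\[
\ll(dKX)^\eps\left(\frac XK+\frac X{\sqrt d}+\sqrt X+\sqrt{\frac dK}\right).
\]
\end{lemma}
\begin{proof}
The number is $\ll X/K+K^{-1}\sum_{1\leq k\leq K}|S_k|$ with $S_k=\sum_te(kf(t))$. Weyl differencing gives
\[
\sum_{k\leq K}|S_k|^2\ll KX+\sum_{1\leq v\ll KX}\tau(v)\min\big(X,\|v\alpha\|^{-1}\big)\ll(dKX)^\eps\Big(\frac{KX}d+1\Big)(X+d).
\]
Apply Cauchy's inequality.
\end{proof}

We also use that $y^2\equiv b\pmod u$ has $\ll u^\eps\gcd(b,u)^{1/2}$ solutions modulo $u$.

\section{Bilinear case}
\label{sec:bilinear}

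The main new estimate is:

\begin{proposition}
\label{prop:bilinear}
Let $MN\asymp x$, $x^{1/4+\kappa}\ll N\ll x^{3/8-\kappa}$ and $J\leq H$. For coefficients of absolute value at most one,
\[
\sum_{h\sim J}\sum_{m\sim M}\sum_{n\sim N}c_h\alpha_m\beta_n\,e(h\sqrt{mn})\ll x^{1-\eta}.
\]
\end{proposition}

Its proof depends on the joint spacing of $\sqrt{n_1n_2}$ modulo one and $\sqrt{n_1/n_2}$.

\begin{lemma}
\label{lem:spacing}
Let $x^\eta\leq K\leq\sqrt N\leq x$ and $1\leq R\leq x$. The number $\cD$ of integers $n_1,n_2,n_1',n_2'\sim N$ with
\[
\Big\|\sqrt{n_1n_2}-\sqrt{n_1'n_2'}\Big\|\leq\frac1R,\qquad
\Big|\sqrt{n_1/n_2}-\sqrt{n_1'/n_2'}\Big|\leq\frac1K
\]
satisfies $\cD\ll x^\eps\big(N^4/(KR)+RN\big)$.
\end{lemma}
\begin{proof}
Fix a smooth compactly supported $W_0\geq0$ that is at least $1$ on $[-2,2]$. For $v\in K^{-1}\Z\cap[\frac12,2]$ put
\[
S_v(r)=\sum_{n_1,n_2}W(n_2/N)\,W_0\Big(K\big(\sqrt{n_1/n_2}-v\big)\Big)\,e(r\sqrt{n_1n_2}).
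\]
By \eqref{eq:fejer} we have $\cD\ll R^{-1}\sum_{|r|\leq R}\sum_v|S_v(r)|^2$. Since $S_v(0)\ll N^2/K$, the terms with $r=0$ contribute $\ll N^4/(KR)$.

Let $r\geq1$. Apply Poisson summation to $n_1$ and substitute $n_1=n_2s^2$. The frequency $\ell$ gives
\[
n_2\int2s\,W_0\big(K(s-v)\big)\,e\big(n_2(rs-\ell s^2)\big)\,ds .
\]
As $K\leq\sqrt N$, integration by parts shows that only $\ell\asymp r$ matters. For such $\ell$, Lemma~\ref{lem:gauss} in the variable $K(s-v)$ turns this expression into
\[
\sqrt{\frac{n_2}\ell}\;e\Big(\frac{r^2n_2}{4\ell}\Big)\,\Phi\Big(K\Big(\frac r{2\ell}-v\Big),\frac{\ell n_2}{K^2}\Big).
\]
The phase is now linear in $n_2$, and the amplitude varies on the scale $N$. So the sum over $n_2$ is negligible unless $\|r^2/4\ell\|\leq x^\eps/N$, and it is always
\[
\ll N^{3/2}r^{-1/2}\big(1+K|r/2\ell-v|\big)^{-2}.
\]
The condition on $\ell$ means $|r^2-4\ell\ell'|\ll x^\eps r/N$ for some $\ell'\geq1$. By the divisor bound it holds for $\ll x^\eps(1+r/N)$ values of $\ell$. Hence
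\[
\sum_v|S_v(r)|\ll x^\eps\big(N^{3/2}r^{-1/2}+\sqrt{rN}\big).
\]
The terms with $r\neq0$ therefore contribute $\ll x^\eps(N^3/R+RN)$ to $\cD$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}]
Put $K=Nx^{-1/4}$, so that $x^\kappa\ll K\leq\sqrt N$. Define
\[
g(u)=\sum_{h\sim J}\sum_{n\sim N}c_h\beta_ne(hu\sqrt n),\qquad
I_k=\int W(u/\sqrt M)\,|g(u)|^2e(ku^2)\,du .
\]
By Cauchy's inequality it suffices to prove
\begin{equation}
\label{eq:goal}
\sum_{m\sim M}|g(\sqrt m)|^2\ll x^{1-2\eta}N .
\end{equation}

The frequencies of $g$ are $O(Y)$ with $Y=H\sqrt N$. So $g$ is its own convolution with $Y\phi(Yu)$ for a fixed Schwartz function $\phi$. Up to a negligible error,
\[
|g(\sqrt m)|^2\ll Y\int_{|u-\sqrt m|\leq x^\eta/Y}|g(u)|^2\,du .
\]
In this range $|u^2-m|\leq1/K$, and in particular the ranges for different $m$ are disjoint. Majorize the condition $\|u^2\|\leq1/K$ by the Fej\'er kernel of order $x^{10\eta}$. This gives
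\begin{equation}
\label{eq:concentration}
\sum_{m\sim M}|g(\sqrt m)|^2\ll Yx^{-10\eta}I_0+Y\max_{1\leq k\leq x^{10\eta}}|I_k|+1 .
\end{equation}

Let $y_i=h_i\sqrt{n_i}$. By Lemma~\ref{lem:fi}, the number of $h_1,h_2,n_1,n_2$ with $|y_1-y_2|\leq M^{-1/2}$ is $\ll JN\log x$. Hence $I_0\ll\sqrt MJN\log x$, that is
\[
YI_0\ll Jx^{3/4+2\eta}N\log x .
\]
So the first term of \eqref{eq:concentration} is acceptable. Since $|I_k|\leq I_0$, so is the second if $J\leq x^{1/4-6\eta}$. From now on assume $J>x^{1/4-6\eta}$.

Open the square in $I_k$. By Lemma~\ref{lem:gauss},
\[
I_k=k^{-1/2}\sum_{h_1,h_2,n_1,n_2}c_{h_1}\bar c_{h_2}\beta_{n_1}\bar\beta_{n_2}\;
e\Big(-\frac{(y_1-y_2)^2}{4k}\Big)\,\Phi_k\Big(\frac{y_1-y_2}{k\sqrt M}\Big),
\]
where the $\Phi_k$ are Schwartz functions, uniformly in $k$. Put $K'=J\sqrt{N/M}/k$. Then $K'\geq1$ and $K'=Kx^{O(\eta)}$. After a smooth cut-off, the last factor is a uniformly Schwartz function of $K'\log(y_1/y_2)$ and $\log(y_2/J\sqrt N)$. We may therefore write it as
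\[
\frac1{K'}\iint\Psi(\tau,\tau')\,(y_1/y_2)^{i\tau}y_2^{i\tau'}\,d\tau\,d\tau',\qquad
\Psi\ll\Big(1+\frac{|\tau|}{K'}+|\tau'|\Big)^{-C}.
\]
Also $(y_1-y_2)^2=h_1^2n_1+h_2^2n_2-2h_1h_2\sqrt{n_1n_2}$. Once we fix the classes of $n_1$ and $n_2$ modulo $4k$, the first two terms give a factor depending only on $h_1,h_2$. Collect the terms with $h_1h_2=r$. For some coefficients $|b(n_1,n_2)|\leq1$, independent of $r$ and $\tau$, we obtain
\[
I_k\ll1+\frac{x^{O(\eta)}}K\int_{|\tau|\leq x^\eta K'}\sum_{r\leq4J^2}
\Big|\sum_{n_1,n_2\sim N}b(n_1,n_2)\Big(\frac{n_1}{n_2}\Big)^{i\tau/2}e\Big(\frac{r\sqrt{n_1n_2}}{2k}\Big)\Big|\,d\tau .
\]

Apply Cauchy's inequality and the two-variable form of \eqref{eq:fejer}. The result is $I_k\ll x^{1/2+O(\eta)}\cD^{1/2}$, where $\cD$ counts the quadruples with
\[
\Big\|\frac{\sqrt{n_1n_2}-\sqrt{n_1'n_2'}}{2k}\Big\|\leq\frac1{4J^2},\qquad
\Big|\log\frac{n_1n_2'}{n_2n_1'}\Big|\leq\frac1{x^\eta K'} .
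\]
These conditions imply those of Lemma~\ref{lem:spacing} with $R=x^{1/2-\kappa}$ and with $Kx^{-20\eta}$ in place of $K$. Since $N^2\ll x^{3/4-2\kappa}$,
\[
\cD\ll x^{O(\eta)}\big(N^3x^{-1/4+\kappa}+Nx^{1/2-\kappa}\big)\ll Nx^{1/2-\kappa+O(\eta)} .
\]
Hence $YI_k\ll x^{1-\kappa/2+O(\eta)}N$, which proves \eqref{eq:goal}.
\end{proof}

\section{Linear case}
\label{sec:linear}

For smooth coefficients the range of Proposition~\ref{prop:bilinear} extends to all larger $N$:

\begin{proposition}
\label{prop:linear}
Let $MN\asymp x$, $N\gg x^{3/8-\kappa}$ and $J\leq H$. Let $U$ be smooth and supported in a fixed compact subset of $(0,\infty)$. For coefficients of absolute value at most one,
\[
\sum_{h\sim J}\sum_{m\sim M}\sum_nc_h\alpha_mU(n/N)\,e(h\sqrt{mn})\ll x^{1-\eta}.
\]
The implied constant depends linearly on a bound for finitely many derivatives of $U$.
\end{proposition}

\subsection{Multiples near squares}

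\begin{lemma}
\label{lem:multiples}
Let $1\ll N\leq M\leq x$, $0<B\leq Nx^{-1/10}$ and $A=\sqrt{MN}$. Let $r(m)$ be the number of pairs of positive integers $a,n$ with $n\asymp N$ and $|mn-a^2|\leq B$.
\begin{enumerate}
\item We have $\sum_{m\asymp M}r(m)^2\ll x^\eps(NA+N^2B)$.
\item If $\sigma>0$ is small and $M,N,B$ are within a factor $x^\sigma$ of $x^{1/2},x^{1/4},x^{1/8}$ respectively, then $\sum_{m\asymp M}r(m)^2\ll x^{5/8-1/200+O(\sigma)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R(n_1,n_2)$ be the number of $(m,a_1,a_2)$ with $m\asymp M$ and $|mn_i-a_i^2|\leq B$ for $i=1,2$. The sum in the lemma is $\sum_{n_1,n_2}R(n_1,n_2)$. Put $\omega=\sqrt{n_2/n_1}$ and $K=N/B$. In each solution $a_1$ determines $m$, and
\begin{equation}
\label{eq:conditions}
a_1,a_2\asymp A,\qquad|a_2-\omega a_1|\ll B/A,\qquad\|a_1^2/n_1\|\ll1/K .
\end{equation}
The first part follows from Lemma~\ref{lem:fi}.

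We turn to the second part. For $\ll x^\eps N$ pairs the product $n_1n_2$ is a square. For these, Lemma~\ref{lem:weyl} with $d=n_1$ gives $R(n_1,n_2)\ll x^\eps A(K^{-1}+N^{-1/2})$. They contribute $\ll x^{1/2+O(\sigma)}$, and we discard them.

Give $\Z^2$ the norm $\max\big(|a_1|/A,\,|a_2-\omega a_1|A/B\big)$. Let $(p_1,p_2)$ be a shortest non-zero vector and $1/X$ its norm. The unit ball has area $4B$, so $X\geq\sqrt B$ by Minkowski's theorem. Since $A/B$ is large, we may assume that $p_1,p_2>0$, and then $p_1\asymp p_2\ll A/X$. The solutions of \eqref{eq:conditions} lie on $O(1+B/X)$ lines parallel to $(p_1,p_2)$, and each line has $O(X)$ lattice points in the relevant range. The first $\lfloor X\rfloor$ multiples of $(p_1,p_2)$ have norm at most one. Counting them by Lemma~\ref{lem:fi} in dyadic ranges of $a_1$ gives
\begin{equation}
\label{eq:sumX}
\sum_{n_1,n_2}(X+B)\ll x^\eps(NA+N^2B)\ll x^{5/8+O(\sigma)} .
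\end{equation}

On each line $a_1^2/n_1$ is a quadratic polynomial with leading coefficient $p_1^2/n_1$. Let $Z=x^{1/100}$. By Dirichlet's theorem there are coprime $u,d$ with $1\leq d\leq KX^2/Z$ and $|dp_1^2/n_1-u|\leq Z/(KX^2)$. If $d\geq Z$, then Lemma~\ref{lem:weyl} gives $R(n_1,n_2)\ll x^\eps(X+B)Z^{-1/2}$. By \eqref{eq:sumX} these pairs contribute $\ll x^{5/8-1/200+O(\sigma)}$.

Suppose that $d<Z$. Since $|n_1p_2^2-n_2p_1^2|\ll NB/X^2$, we have
\[
dp_1^2=un_1+b_1,\qquad dp_2^2=un_2+b_2,\qquad b_1,b_2\ll ZB/X^2\ll Z .
\]
The integers $b_1,b_2$ are not both zero, because $n_1n_2$ is not a square. Thus $X^2\ll ZB$ and $R(n_1,n_2)\ll B$. It remains to count such pairs $n_1,n_2$.
\begin{itemize}
\item If $u=0$, then $p_1,p_2\ll\sqrt Z$ and $|\omega-p_2/p_1|\ll B/A$. This allows $\ll ZN(1+NB/A)$ pairs.
\item If $u\neq0$, then $u\asymp dp_1^2/N$. By symmetry assume that $b_2\neq0$. The values $d,p_1,b_1$ determine $u$ and $n_1$ up to $x^\eps$ choices. For given $b_2$ the congruence $(dp_2)^2\equiv db_2\pmod u$ leaves $\ll x^\eps Z(1+N/p_1)$ values of $p_2$, and $p_2$ determines $n_2$. This allows $\ll x^\eps Z^4(A/\sqrt B+N)$ pairs.
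\end{itemize}
In both cases the contribution is $\ll x^{1/2+O(\sigma)}$.
\end{proof}

\subsection{Spacing of the fractions $h^2/k$}

\begin{lemma}
\label{lem:fractions}
In the situation of Proposition~\ref{prop:linear} put $F=J\sqrt x$ and $L=F/N$. The number $\cN$ of positive integers $h,h'\sim J$ and $k,k'\asymp L$ with $\|h^2/k-h'^2/k'\|\leq1/M$ is $\ll Fx^{-2\eta}$.
\end{lemma}
\begin{proof}
Let $\mu(u/d)$ be the number of pairs $h,k$ for which $h^2/k$ is congruent modulo one to the reduced fraction $u/d$. Distinct fractions that occur are $\gg L^{-2}$ apart, so
\[
\cN\ll(1+L^2/M)\sum\mu(u/d)^2 .
\]
In such a pair $k=dg$ with $g=\gcd(h^2,k)$. Write $g=g_1g_2^2$ with $g_1$ squarefree. Then $h=g_1g_2h_1$ and $g_1h_1^2\equiv u\pmod d$. Hence
\[
\mu(u/d)\ll x^\eps\sum_{g\ll L/d}\Big(1+\frac J{dg_1g_2}\Big)\ll x^\eps\,\frac{L+J}d .
\]
Since $\sum_{h,k}\gcd(h^2,k)\ll x^\eps JL$, we get $\sum\mu(u/d)^2\ll x^\eps J(J+L)$. Therefore
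\[
\frac{\cN}F\ll x^\eps\Big(\frac J{\sqrt x}+\frac JN\Big)\Big(1+\frac{J^2}N\Big).
\]
This proves the lemma unless $J^3>N^2x^{-3\eta}$. In the remaining case we have, up to factors $x^{O(\kappa)}$,
\[
J=x^{1/4},\qquad N=L=x^{3/8},\qquad M=x^{5/8},\qquad F=x^{3/4}.
\]

Let $M'=x^{1/2+\sigma}$, where $\sigma$ is a small absolute constant and $\kappa$ is small in terms of $\sigma$. Since $M'\leq M$, inequality \eqref{eq:fejer} gives
\[
\cN\ll\frac1{M'}\sum_{0\leq m\leq M'}|S(m)|^2,\qquad S(m)=\sum_{h,k}W(h/J)\,W(k/L)\,e(mh^2/k).
\]
The term $m=0$ contributes $\ll x^{3/4-\sigma+O(\kappa)}$.

For $m\geq1$ apply Poisson summation to $h$. Only the frequencies $a\asymp mJ/L$ matter. By Lemma~\ref{lem:gauss} each gives $\sqrt{k/m}\,e(-a^2k/4m)$ times a bounded amplitude that varies with $k$ on the scale $L$. The sum over $k$ is then negligible unless $\|a^2/4m\|\leq x^\kappa/L$. Hence for $m\sim M_1$
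\[
S(m)\ll1+L^{3/2}M_1^{-1/2}\,r(4m),
\]
where $r$ is as in Lemma~\ref{lem:multiples} with the parameters
\[
M_1,\qquad N_1=M_1J^2/L^2=M_1x^{-1/4+O(\kappa)},\qquad B_1=M_1x^{-3/8+O(\kappa)} .
\]
Here $r$ vanishes unless $N_1\gg1$. The range $m\sim M_1$ thus contributes
\[
\ll1+\frac{x^{5/8-\sigma+O(\kappa)}}{M_1}\sum_{m\sim M_1}r(4m)^2
\]
to $\cN$. For $M_1\leq x^{1/2}$ this is $\ll x^{3/4-\sigma+O(\kappa)}$ by the first part of Lemma~\ref{lem:multiples}. For $x^{1/2}<M_1\leq M'$ it is $\ll x^{3/4-1/200+O(\sigma)}$ by the second part. Both bounds are acceptable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Apply Poisson summation to $n$ and substitute $n=Ns^2$. Only the frequencies $k\asymp L$ matter. By Lemma~\ref{lem:gauss} each gives
\[
\sqrt{\frac Nk}\;e\Big(\frac{mh^2}{4k}\Big)\,\Phi\Big(\frac{h\sqrt{m/N}}{2k},\,kN\Big).
\]
The first argument of $\Phi$ is $\asymp1$, and Mellin inversion in it separates $m$ from $h,k$ at bounded cost. So, for some bounded coefficients $c_{h,k}$, the sum in the proposition is
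\[
\ll1+\frac N{\sqrt F}\sum_{m\sim M}\Big|\sum_{h\sim J}\sum_{k\asymp L}c_{h,k}\,e\Big(\frac{mh^2}{4k}\Big)\Big| .
\]
By Cauchy's inequality and \eqref{eq:fejer} this is $\ll1+x\sqrt{\cN/F}$, with $4k$ in the role of $k$. Now use Lemma~\ref{lem:fractions}.
\end{proof}

\section{Square roots of primes}
\label{sec:sieve}

We now prove Theorem~\ref{thm:primes}. A longer interval can be cut into equal shorter ones, so assume that $x^{-1/4-\eta}\leq\delta\leq x^{-1/4}$. Fix non-zero smooth functions $w,V\geq0$ with compact support, that of $V$ in $(0,\infty)$. Put
\[
\psi(n)=\sum_{a\in\Z}w\Big(\frac{\sqrt n-a-\theta}\delta\Big),\qquad
\bar\psi=\delta\int w,\qquad\Pi=\bar\psi\sum_pV(p/x).
\]
Then $\Pi$ is the expected value of $\sum_pV(p/x)\psi(p)$. Define
\[
y_1=x^{1/4+\kappa},\qquad y_2=x^{3/8-\kappa},\qquad z=y_2/y_1 .
\]
Let $\cE$ be the set of products of five distinct primes in $[z,y_1)$, any two of which have product larger than $y_2$.

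\begin{proposition}
\label{prop:five}
For $x$ sufficiently large, with an absolute implied constant,
\[
\sum_pV(p/x)\psi(p)=\Pi+24\sum_{n\in\cE}V(n/x)\big(\psi(n)-\bar\psi\big)+O(\kappa\Pi).
\]
\end{proposition}

Call an arithmetic function $f$ \emph{regular} if
\[
\sum_nf(n)V(n/x)\big(\psi(n)-\bar\psi\big)=o(\Pi)
\]
uniformly in $\theta$ and $\delta$. Let $\rho$ be the indicator function of the integers without prime factors below $z$. Such an integer $n\asymp x$ has at most eight prime factors.

\begin{lemma}
\label{lem:regular}
The following functions are regular.
\begin{enumerate}
\item $f(n)=\sum_{mr=n,\ r\geq y_1}\gamma_m\rho(r)$, where $\gamma_m$ is bounded.
\item A bounded function supported on the products $p_1\cdots p_k$ with $p_1<\dots<p_k$ and $k\leq8$ that have a divisor in $[y_1,y_2]$, if its value depends only on $k$ and on the position of the subproducts relative to $z,y_1,y_2$.
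\end{enumerate}
\end{lemma}
\begin{proof}
Up to a negligible error, $\psi(n)-\bar\psi=\delta\sum_{0<|h|\leq H}c_he(h\sqrt n)$ with $c_h\ll1$. Separate the variables in $V$ by Mellin inversion. Propositions~\ref{prop:bilinear} and~\ref{prop:linear} then show that a convolution of divisor-bounded sequences is regular in two cases: when one variable is restricted to $y_1\ll n\ll y_2$, and when one variable is $\gg y_2$ and has a smooth weight. In the first case a bounded number of inequalities between products of the variables can be removed by Perron's formula at the cost of a power of $\log x$, see \cite[Chapter~3]{harman07}. Splitting according to the position of the subproducts gives the second part.

For the first part write $\rho(r)=\sum\mu(d)$, summed over $r=ds$ with $d$ composed of primes below $z$. A smooth dyadic partition of $s$ puts the terms with $s\geq y_1$ in one of the two cases above. If $s<y_1\leq ds$, multiply $s$ by the prime factors of $d$ in decreasing order until the product first reaches $y_1$. This product is less than $y_1z=y_2$. Apart from $V$, it is linked to the complementary factor only by the condition that the unused primes of $d$ are smaller than the last one used. So these terms fall under the first case.
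\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Linnik's identity \cite[Chapter~13]{ik} gives
\[
\rho(n)\frac{\Lambda(n)}{\log n}=\rho(n)\sum_{j\leq8}\frac{(-1)^{j-1}}j\,\#\{(n_1,\dots,n_j):n_1\cdots n_j=n,\ n_i>1\}.
\]
Proper prime powers contribute $O(\sqrt x)=o(\Pi)$ to our sums. Sort the factorizations having some $n_i\geq y_1$ by the first such index. They form a regular function by the first part of Lemma~\ref{lem:regular}. The other factorizations form a bounded function $\lambda(n)$, supported on integers with all prime factors in $[z,y_1)$. By the second part of the lemma, the restriction of $\lambda$ to squarefree integers with a divisor in $[y_1,y_2]$ is regular.

Let $G(n)=\sum_{mr=n}\rho(r)$, where $m$ runs over the primes in
\[
[z,x^{1/8+\kappa}]\cup[x^{1/4-\kappa},y_1]
\]
and over the squares of the primes in $[z,y_1]$. The function $G$ is regular. As $\sum1/m\ll\kappa$, we have $\bar\psi\sum_nG(n)V(n/x)\ll\kappa\Pi$, and so
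\[
\sum_nG(n)V(n/x)\big(\psi(n)+\bar\psi\big)\ll\kappa\Pi .
\]
Hence the integers with $G(n)\geq1$ may be ignored.

Suppose that $\lambda(n)\neq0$, that $G(n)=0$, and that $n$ has no divisor in $[y_1,y_2]$. Then $n$ is squarefree and its prime factors lie between $x^{1/8+\kappa}$ and $x^{1/4-\kappa}$. So there are at least five of them. The product of any two exceeds $y_1$, and therefore exceeds $y_2$. As $y_2^3$ is much larger than $x$, there are exactly five, that is $n\in\cE$. Conversely, an integer $n\in\cE$ has no divisor in $[y_1,y_2]$, and only its factorizations into five primes count in $\lambda(n)$. Thus $\lambda(n)=5!/5=24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Write the prime factors of $n\in\cE$ with $n\asymp x$ as $x^{t_1}<\dots<x^{t_5}$, and put $b_i=t_i-\frac3{16}$. Up to errors $O(\kappa)$ these satisfy
\[
|b_1|\leq b_2\leq b_3\leq b_4\leq b_5,\qquad b_1+\dots+b_5=\tfrac1{16}.
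\]
The inequalities define the cone spanned by
\[
(0,0,0,0,1),\quad(0,0,0,1,1),\quad(0,0,1,1,1),\quad(1,1,1,1,1),\quad(-1,1,1,1,1).
\]
These vectors have determinant $\pm2$ and coordinate sums $1,2,3,5,3$. So the region is a simplex of volume $16^{-4}\cdot2/(4!\cdot90)$ with respect to $db_1\cdots db_4$. The product $t_1\cdots t_5$ is log-concave, and at the vertices it is at least $(\frac3{16})^4\cdot\frac14$. By the prime number theorem,
\[
24\,\bar\psi\sum_{n\in\cE}V(n/x)\leq\Big(\frac{96}{87480}+O(\kappa)\Big)\Pi\leq0.0011\,\Pi .
\]
Since $\psi\geq0$, Proposition~\ref{prop:five} gives
\[
\sum_pV(p/x)\psi(p)\geq\big(0.9989-O(\kappa)\big)\Pi .
\]

For the upper bound we keep only the three smallest primes. Up to errors $O(\kappa)$ they satisfy
\[
|b_1|\leq b_2\leq b_3,\qquad b_1+b_2+3b_3\leq\tfrac1{16}.
\]
This is a simplex of volume $16^{-3}/135$, on which $t_1t_2t_3\geq(\frac3{16})^3$. Let $G_1(n)=\sum\rho(r)$, summed over $n=p_1p_2p_3r$ with $p_1<p_2<p_3$ in this region. For $n\asymp x$ the function $G_1$ majorizes the indicator function of $\cE$. It is regular by Lemma~\ref{lem:regular}, because $r\geq x^{2/5-O(\kappa)}$. The integers $r\leq y$ with $\rho(r)=1$ have density asymptotic to $\omega(\log y/\log z)/\log z$, where Buchstab's function satisfies $\omega(u)\leq0.568$ for $u\geq2$. Hence
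\[
24\sum_{n\in\cE}V(n/x)\psi(n)\leq\Big(\frac{24\cdot8\cdot0.568}{135\cdot27}+O(\kappa)\Big)\Pi\leq\big(0.02992+O(\kappa)\big)\Pi ,
\]
and Proposition~\ref{prop:five} gives
\[
\sum_pV(p/x)\psi(p)\leq\big(1.02992+O(\kappa)\big)\Pi .
\]

The constants in $O(\kappa)$ are absolute, so we may fix $\kappa$, and then $\eta$, once and for all. Finally let $w$ and $V$ approximate the indicator functions of $[0,1)$ and $(1,c]$ from below and from above.
\end{proof}

Among any five numbers with sum $1$, some two have sum at most $\frac25$. So an extension of Proposition~\ref{prop:bilinear} to $N\ll x^{2/5}$ would remove the sum over $\cE$ and give $T(x)\sim T_0(x)$.

\section{Maximal over proper extensions}
\label{sec:curves}

We use the following results of Anema \cite[Sections~2 and~3]{anema}. Suppose that an ordinary curve over $\F_q$ is maximal over $\F_{q^n}$. Then $q$ is not a square, $n$ is odd, and $n\leq1840001$. Moreover
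\[
|\beta^n+1|<q^{-n/4},
\]
where $\beta$ is a root of $X^2-(a_1/\sqrt q)X+1$ and is not a root of unity.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
First let $n\geq5$. There is a $\zeta$ with $\zeta^n=-1$ and $|\beta-\zeta|\ll q^{-n/4}$. The number $t=\zeta+\bar\zeta$ is non-zero, as $n$ is odd, and it has finitely many possible values. We have
\[
0<\Big|\frac{a_1^2}q-t^2\Big|\ll q^{-n/4},
\]
where the first inequality holds because $\beta$ is not a root of unity. In particular $q=a_1^2/t^2+O(1)$, so there are $O(\sqrt x)$ such triples with $q\leq x$. For $n\geq9$ the exponent $n/4$ exceeds $2$, and Roth's theorem \cite{roth} leaves finitely many triples.

Now let $n=3$. From $a_3=a_1^3-3qa_1$ we see that the curve is maximal over $\F_{q^3}$ if and only if
\begin{equation}
\label{eq:cubic}
(a_1-\sqrt q)^2(a_1+2\sqrt q)<1 .
\end{equation}
If $a_1\leq0$, then $a_1+2\sqrt q\geq1/(4\sqrt q)$ because $q$ is not a square, and \eqref{eq:cubic} fails for $q>16$. So for large $q$ the trace $a_1$ is the integer nearest to $\sqrt q$, and \eqref{eq:cubic} becomes
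\[
\|\sqrt q\|<\frac{1+o(1)}{\sqrt3\,q^{1/4}} .
\]
There are $O(\sqrt x)$ proper prime powers $q\leq x$, which completes the second part of the theorem.

For a large prime $q$ the integer nearest to $\sqrt q$ is the trace of an ordinary elliptic curve over $\F_q$, see \cite[Theorem~4.1]{waterhouse}. It remains to count the primes satisfying the last inequality. Apply Theorem~\ref{thm:primes} on the ranges $(y,cy]$, with intervals centred at $0$ whose length is slightly smaller, respectively slightly larger, than $2/(\sqrt3\,y^{1/4})$. Sum over these ranges and let $c$ tend to $1$. Since
\[
\sum_{p\leq x}\frac2{\sqrt3\,p^{1/4}}\sim\frac8{3\sqrt3}\,\frac{x^{3/4}}{\log x},
\]
the first part follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anema} A.~S.~I. Anema, \emph{Elliptic curves maximal over extensions of finite base fields}, arXiv:1709.01352 (2017).

\bibitem{balog} A. Balog, \emph{On the fractional part of $p^\theta$}, Arch. Math. (Basel) \textbf{40} (1983), 434--440.

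\bibitem{fm} K. Ford and J. Maynard, \emph{On the theory of prime producing sieves}, arXiv:2407.14368 (2024).

\bibitem{fi} \'E. Fouvry and H. Iwaniec, \emph{Exponential sums with monomials}, J. Number Theory \textbf{33} (1989), 311--333.

\bibitem{gmpp} L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi, \emph{Primes and the M\"obius function over quadratic polynomials}, arXiv:2610.41356 (2026).

\bibitem{harman83} G. Harman, \emph{On the distribution of $\sqrt p$ modulo one}, Mathematika \textbf{30} (1983), 104--116.

\bibitem{harman07} G. Harman, \emph{Prime-Detecting Sieves}, Princeton University Press, 2007.

\bibitem{hl} G. Harman and P. Lewis, \emph{Gaussian primes in narrow sectors}, Mathematika \textbf{48} (2001), 119--135.

\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{kaufman} R.~M. Kaufman, \emph{The distribution of $\{\sqrt p\}$} (Russian), Mat. Zametki \textbf{26} (1979), 497--504.

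\bibitem{roth} K.~F. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{2} (1955), 1--20.

\bibitem{waterhouse} W.~C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\bibitem{watt} N. Watt, \emph{Exponential sums and the Riemann zeta-function II}, J. London Math. Soc. (2) \textbf{39} (1989), 385--404.

\end{thebibliography}

\end{document}
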